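# Bernstein–von Mises theorems for Bayesian neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ordinary posterior of a fully connected ReLU network with independent Gaussian weights satisfies the semiparametric Bernstein–von Mises theorem, uniformly over linear functionals with weight function in the Barron class. The prior does not depend on the functional, and the posterior is not corrected. Suppose the last hidden layer has a Poisson number of units, with mean between $n^{1/3+\delta}$ and $n^{1-\delta}$, and any lower layers are sufficiently wide. In Gaussian regression the theorem then holds at every depth, for every design in the unit ball and every bounded regression function. For a deterministic width and a regression function in the Barron class, it holds for almost all widths between $n^{1/2+\delta}$ and $n^{1-\delta}$, and for all widths in the upper part of this range. The exponent $1/2$ cannot be lowered in all dimensions, and the theorem fails for the infinite-width Gaussian process limit. For one hidden layer we also cover classification and covariate shift.

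## 1. Introduction

Neural networks are often fitted in order to report a few numbers, such as a weighted average of predictions or the mean outcome in a target population. Such numbers need error bars. Since the work of MacKay [15] and Neal [18], a standard way to obtain them has been to give the weights independent Gaussian priors and to quote posterior credible intervals.

These intervals are efficient confidence intervals if the posterior of the reported quantity obeys a Bernstein–von Mises (BvM) theorem. The parametric version of that theorem does not apply, because networks are singular models [26] and their size grows with the sample. Semiparametric versions are available [3, 5, 22, 23], but they require the prior to be nearly invariant under a shift in the least favourable direction. For priors that select their own features, this requirement can fail even for linear functionals [22]. Verifying it for commonly used priors is a recognized difficulty [6, 28], and has led to methods that correct the posterior afterwards [28].

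For networks, most of the frequentist theory concerns consistency and contraction rates [4, 12, 14, 20]. The closest earlier work is by Wang and Ročková [25], who obtain BvM theorems for linear and quadratic functionals under sparse spike-and-slab priors. For a linear functional with a non-constant weight function, their argument needs that function to be well approximated by the features which the posterior selects, and this is not derived from the prior. Franssen and Szabó [7] obtain coverage of enlarged credible sets when the features are trained on a separate sample. Recent work on efficient inference with pretrained networks [16, 27] uses the network to compute an estimator rather than to define the prior. As far as we know, it has remained open whether the posterior of a dense network with the usual Gaussian weights satisfies the BvM theorem for general smooth functionals.

We show that it does, over a wide range of architectures. Our starting point is a device that Ray and van der Vaart [21] introduced for causal inference. They add to the prior a term $\lambda\hat\xi$, where $\hat\xi$ estimates the least favourable direction and $\lambda$ is Gaussian with variance much larger than $1/n$. A translation of $\lambda$ then provides the required invariance, whatever the rest of the prior may be.

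A network with $N\ll n$ units in its last hidden layer already contains such terms, since each unit is multiplied by a Gaussian coefficient of variance $1/N$. Two obstacles remain. The posterior might have no unit near the least favourable direction. Moreover, the nearest unit may be far too inaccurate for the product-of-rates condition in [21].

We remove both obstacles by comparing the network with one that has one or two extra units. The comparison shows that the posterior keeps lightly weighted units near every ridge function. It also bounds the increments of the score, so that a chaining argument makes logarithmic accuracy sufficient. In Gaussian regression the argument does not even require posterior consistency.

Several tools come from elsewhere. Adding a unit is a form of the Mecke equation [13], and chaining against a measure goes back to Garsia, Rodemich and Rumsey [8]. The Laplace transform argument follows [5, 21, 22]. For the lower layers we use the small-ball method [11], and for the prior mass we combine Maurey's sampling argument [2] with multilevel sampling [10].

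Section 2 describes the model. Section 3 gives a general theorem and its consequences for networks, and Section 4 discusses their scope. The main proofs are in Section 5, technical lemmas in Section 6 and contraction rates in Section 7.

### 1.1. Notation

Functions are identified with their vectors of values at the design points. We write $|\cdot|$ for the Euclidean norm, $\langle u,v\rangle_n=n^{-1}u^Tv$ and $\|u\|_n^2=\langle u,u\rangle_n$. The ReLU is $\sigma(t)=\max(t,0)$, and $d_{BL}$ is the bounded Lipschitz distance. The dimension $d$, the depth $L$ and a number $\delta>0$ are fixed. Constants $c,C$ and those in $\lesssim$ may depend on these, but not on $n$ or the design. The design and the true function $f_0$ may vary with $n$, and $P_0$ is the law of the data under $f_0$. An event holds *with high posterior probability* (whp) if its posterior probability tends to one in $P_0$-probability.

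## 2. Model details

We observe independent responses $Y=(Y_1,\dots,Y_n)$ at arbitrary points $x_1,\dots,x_n$ of the closed unit ball of $\mathbb R^d$. In *Gaussian regression*, $Y_i\sim N(f(x_i),1)$ and $\Psi(t)=t$. In *logistic regression*, $Y_i$ is Bernoulli with mean $\Psi(f(x_i))$, where $\Psi(t)=1/(1+e^{-t})$.

In both cases the log-likelihood is, up to a constant, $\ell(f)=\sum_i[Y_if(x_i)-\Phi(f(x_i))]$ with $\Phi'=\Psi$, $0<\Psi'\le1$ and $|\Psi''|\le1$. The score in the direction $\varphi$ is
$$r_f(\varphi)=\sqrt n\,\langle Y-\Psi(f),\varphi\rangle_n .$$
Since $\Psi'\le 1$,
$$\ell(f+\varphi/\sqrt n)-\ell(f)\ge r_f(\varphi)-\tfrac12\|\varphi\|_n^2,\qquad E_f\,e^{r_f(\varphi)}\le e^{\|\varphi\|_n^2/2}. \tag{2.1}$$

The *network prior* has $L\ge1$ hidden layers. The first $L-1$ of them have width $M$ and are given by
$$H^0(x)=(1,x),\qquad H^l(x)=\bigl(1,\ M^{-1/2}\sigma(W^lH^{l-1}(x))\bigr),\quad 1\le l<L.$$
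We call $H=H^{L-1}$ the *body*. The last hidden layer has $K$ units $g_j=\sigma(w_j\cdot H)$, and the output is
$$f=a_0+\frac1{\sqrt N}\sum_{j=1}^Ka_jg_j . \tag{2.2}$$
All entries of $W^l$, $w_j$ and $a_j$ are independent standard normal variables. The choice $K=N$ is the usual prior with fan-in scaling. We also consider an independent $K\sim\mathrm{Poisson}(N)$; random numbers of units are classical [14, 17, 20]. If $L=1$, we set $M=\infty$, so that conditions on $M$ are void.

**Assumption.** Throughout, except in Proposition 1, $n^{1/3+\delta}\le N\le n^{1-\delta}$.

Let $S$ be the unit sphere of $\mathbb R^{d+1}$ and let $\psi_\theta(x)=\sigma(\theta\cdot(1,x))$ for $\theta\in S$. The unit ball of the *Barron class* [1, 2] is
$$\mathcal B=\Bigl\{\int_S\psi_\theta\,d\mu(\theta):\ \mu\text{ a signed measure with }|\mu|(S)\le1\Bigr\}.$$
Its multiples contain all finite shallow networks and, by Lemma 4, all functions of Sobolev smoothness $(d+3)/2$.

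### 2.1. Semiparametric information and least favourable direction

We consider weighted averages of the mean response,
$$\chi_\psi(f)=\langle\Psi(f),\psi\rangle_n,\qquad \psi\in\mathcal B .$$
In Gaussian regression these are functionals of the type studied in [25]. The least favourable submodel is $t\mapsto f_0+t\psi$. An efficient estimator and the information bound are
$$\hat\chi_\psi=\langle Y,\psi\rangle_n,\qquad v_\psi=\langle\Psi'(f_0),\psi^2\rangle_n .$$
Note that $\sqrt n(\chi_\psi(f)-\hat\chi_\psi)=-r_f(\psi)$.

## 3. Results

**Definition 1.** The posterior satisfies the *BvM theorem* if
$$\sup_{\psi\in\mathcal B}d_{BL}\Bigl(\mathcal L\bigl(\sqrt n(\chi_\psi(f)-\hat\chi_\psi)\mid Y\bigr),\,N(0,v_\psi)\Bigr)\to0\quad\text{in }P_0\text{-probability}.$$

In that case, whenever $v_\psi$ is bounded away from zero, equal-tailed credible intervals for $\chi_\psi(f_0)$ have asymptotically exact coverage and efficient length.

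### 3.1. General priors with a Gaussian output layer

The first theorem does not depend on the architecture. Let $H$ be any random element independent of $K$. Given $(H,K)$, let $g_1,\dots,g_K$ be i.i.d. from a law $Q_H$, and define $f$ by (2.2) with independent standard normal $a_j$.

**Definition 2.** Fix $\gamma,\Lambda>0$ and a sequence $\rho_n\ge0$. We call $H$ *regular* if there are functions $\tilde\psi_\theta$, depending measurably on $H$, such that
$$\|\tilde\psi_\theta-\psi_\theta\|_n\le\rho_n,\qquad\|\tilde\psi_\theta-\tilde\psi_{\theta'}\|_n\le\Lambda|\theta-\theta'|,$$
and such that, for all $\theta\in S$ and $R\ge1$,
$$Q_H\bigl(B(\theta,R)\bigr)\ge e^{-\Lambda R^2},\qquad B(\theta,R)=\{g:\|g/R-\tilde\psi_\theta\|_n\le R^{-1-\gamma}\}. \tag{3.1}$$

Let $Z_k=\int e^{\ell(f)-\ell(f_0)}\,d\Pi(f\mid K=k)$ be the marginal likelihood ratio with $k$ units, the scale $N$ in (2.2) being held fixed. Put
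$$\beta_k=\max_{j=1,2}\ \frac{N^jk!}{(k+j)!}\,\frac{Z_{k+j}}{Z_k}.$$

**Theorem 1.** *Suppose that for some $D_n$ with $\log n\le D_n\lesssim n$ and $\rho_n^2D_n\to0$,*
$$\int e^{-n\|f-f_0\|_n^2/2}\,d\Pi(f)\ge e^{-D_n}. \tag{3.2}$$
*Suppose also that, for some $\zeta_n\to0$, the following hold whp:*
$$H\text{ is regular}, \tag{3.3}$$
$$K\le n^2\quad\text{and}\quad\beta_K\le n^\delta, \tag{3.4}$$
$$\|\Psi'(f)-\Psi'(f_0)\|_n\le\zeta_n . \tag{3.5}$$
*Then the posterior satisfies the BvM theorem.*

Condition (3.2) is a prior mass bound, and it is allowed to be as crude as $D_n\asymp n$. Condition (3.5) is void in Gaussian regression. Condition (3.4) takes the place of prior invariance. It says that adding one or two units does not greatly increase the marginal likelihood, and it does not refer to the functional.

The range of $N$ has a simple explanation. Each of about $N$ units has prior probability of order $\sqrt{N/n}$ of carrying a weight too small for the likelihood to notice. Such units are plentiful when $N^{3/2}\gg n^{1/2}$. The upper bound on $N$ makes the prior of each coefficient flat on the scale $n^{-1/2}$, as in [21].

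### 3.2. Networks of random width

For a Poisson width, (3.4) is automatic.

**Theorem 2.** *Consider the network prior with $K\sim\mathrm{Poisson}(N)$. In Gaussian regression, at any depth, the posterior satisfies the BvM theorem in each of the following cases:*

1. *$\|f_0\|_n=O(1)$ and $M/n\to\infty$;*
2. *$f_0\in C\mathcal B$ and $M/(N+\sqrt n\log n)\to\infty$.*

*In logistic regression it does so if $L=1$ and $f_0\in C\mathcal B$.*

Case 1 assumes no smoothness of $f_0$. The next result shows that the same posterior can also estimate the whole function well, and that the least favourable direction may be unknown.

**Corollary 1.** *Let $L=1$, $K\sim\mathrm{Poisson}(N)$, $N\le n^{1/2-\delta}$ and $f_0\in C\mathcal B$. In either model, whp,*
$$\|\Psi(f)-\Psi(f_0)\|_n\lesssim\varepsilon_n:=\sqrt{N\log n/n}+n^{-\frac{d+3}{4d+6}}\log n .$$
*In logistic regression, suppose further that the $x_i$ are i.i.d. from $P$. Let $P'$ be a distribution with $\psi=dP'/dP\in C\mathcal B$, and set*
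$$\hat\chi=\int\Psi(f_0)\,dP'+\langle Y-\Psi(f_0),\psi\rangle_n .$$
*Then the $d_{BL}$-distance between the posterior law of $\sqrt n(\int\Psi(f)\,dP'-\hat\chi)$ and $N(0,\int\Psi'(f_0)\psi^2dP)$ tends to zero in probability.*

Thus the mean outcome in a target population is estimated efficiently without estimating $dP'/dP$. For $d\ge4$ and, say, $N=n^{0.35}$, the rate $\varepsilon_n$ is the minimax rate of Gaussian regression over the Barron class [19], up to a logarithm.

### 3.3. Networks of deterministic width

**Theorem 3.** *Consider the network prior with $K=N\ge n^{1/2+\delta}$, and let $f_0\in C\mathcal B$. Take Gaussian regression at any depth, or logistic regression with $L=1$.*

1. *If $N\ge n^{d/(d+2)+\delta}$ and $M\ge N$, then the posterior satisfies the BvM theorem.*
2. *If $M/N\to\infty$, then there are sets $\mathcal N_n\subset\{N,\dots,2N\}$ with $|\mathcal N_n|/N\to1$ such that the BvM theorem holds when $N$ is replaced by any sequence of elements of $\mathcal N_n$.*

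Part 1 includes networks whose hidden layers all have the same width. The sets $\mathcal N_n$ in part 2 are deterministic, but may depend on $f_0$ and the design. Restrictions on the width are needed at both ends.

**Proposition 1.** *Consider Gaussian regression on a regular grid in a cube, with $L=1$. Suppose that either*

1. *$K=N\le n^\kappa$ for some $\kappa<d/(2d+6)$, or*
2. *$d\ge4$ and the prior is the Gaussian process obtained as $K=N\to\infty$.*

*Then there are $f_0=\psi\in\mathcal B$, depending on $n$, such that for every $C$ we have $\sqrt n(\chi_\psi(f)-\chi_\psi(f_0))\le-C$ whp. In particular, the coverage of equal-tailed credible intervals tends to zero.*

Since $d/(2d+6)\to1/2$, the exponent $1/2$ in Theorem 3 is the smallest that works in all dimensions.

## 4. Discussion

Proposition 1 shows that the positive results are not inherited from the Gaussian process limit. The posterior of that limit is biased for some Barron functionals. A network with fewer than $n$ units in its last layer removes the bias, because a single unit can absorb a residual correlation of order $n^{-1/2}$ at little prior cost.

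We leave several questions open. We have not shown that the exceptional widths in part 2 of Theorem 3 can be removed, nor that the exponent $1/3$ for a Poisson width is necessary. For deep logistic networks, Theorem 1 reduces the problem to the consistency condition (3.5), which we verify only for $L=1$. The widths of the lower layers enter through (3.3), and narrow bodies are not covered. All results concern the exact posterior rather than approximations to it.

## 5. Proofs of the main results

For regular $H$, let $\nu_{\theta,R}$ be $Q_H$ conditioned on $B(\theta,R)$, and let $\bar g_{\theta,R}=\int(g/R)\,d\nu_{\theta,R}(g)$. Then $\|\bar g_{\theta,R}-\tilde\psi_\theta\|_n\le R^{-1-\gamma}$, and $\|g\|_n\lesssim R$ on $B(\theta,R)$.

### 5.1. Proof of Theorem 1: general priors

Set
$$\tau=\sqrt{N/n},\qquad R_m=2^m(\log n)^{1/(2+\gamma)},\qquad\eta_m=R_m^{-1-\gamma}.$$
Then $\tau\le n^{-\delta/2}$, $R_0^2=o(\log n)$ and $\eta_0\sqrt{\log n}\to0$. Let $S_n$ be an $\eta_0$-net of $S$ whose cardinality is at most a power of $\log n$. Let $\pi(\theta)$ be a point of $S_n$ nearest to $\theta$.

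**Step 1: the posterior has units near every ridge function.** Fix $\vartheta\in S_n$ and put
$$B'=\{(a,g):|a|\le\tau/R_0,\ g\in B(\vartheta,R_0)\}.$$
For regular $H$, a unit falls in $B'$ with prior probability at least $c\tau R_0^{-1}e^{-\Lambda R_0^2}=\tau n^{-o(1)}$.

Adding such a unit changes $f$ by $\varphi/\sqrt n$, where $\varphi=ag/\tau$ satisfies $\|\varphi\|_n\lesssim1$. By (2.1), the likelihood ratio averaged over the sign of $a$ is at least $e^{-C}\cosh r_f(\varphi)\ge e^{-C}$.

Let $E$ be the event that $H$ is regular and no unit lies in $B'$. With $k+1$ units, the events that $H$ is regular and unit $j$ is the only one in $B'$ are disjoint. By exchangeability they contribute equally to $Z_{k+1}$. Hence
$$Z_{k+1}\ge(k+1)\,\tau n^{-o(1)}\,Z_k\,\Pi(E\mid K=k,Y).$$
If $\beta_k\le n^\delta$, it follows that
$$\Pi(E\mid K=k,Y)\le \frac{n^{\delta+o(1)}}{N\tau}\le n^{-\delta/2+o(1)} .$$
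By a union bound, whp every $B(\vartheta,R_0)$ with $\vartheta\in S_n$ contains some $g_j$ with $|a_j|\le1$.

We now enlarge the parameter by indices $J_\vartheta$, $\vartheta\in S_n$. They are drawn independently given the network, with $J_\vartheta=j$ having probability proportional to
$$e^{-|a_j|}1\{g_j\in B(\vartheta,R_0)\}. \tag{5.1}$$
They are defined on the event $F$ that $H$ is regular and each of these balls contains a unit. This event does not involve the $a_j$. Since $K\le n^2$, the previous paragraph shows that whp
$$F\text{ occurs and }\max_\vartheta|a_{J_\vartheta}|\le3\log n. \tag{5.2}$$
Write $\varphi_\vartheta=g_{J_\vartheta}/R_0$.

**Step 2: these units approximate the score.** We claim that whp
$$\sup_{\theta\in S}|r_f(\psi_\theta-\varphi_{\pi(\theta)})|=o(1). \tag{5.3}$$

First consider the joint law in which $f\sim\Pi$ and $Y\sim P_f$. Outside an event of probability $e^{-3D_n}$ we have $|Y-\Psi(f)|\lesssim\sqrt n$, and hence
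$$|r_f(\varphi)|\lesssim\sqrt n\|\varphi\|_n\quad\text{for all }\varphi. \tag{5.4}$$
Given the parameter, with $H$ regular, $r_f(\psi_\theta-\tilde\psi_\theta)$ is sub-Gaussian with variance factor $\rho_n^2$, by (2.1). Take a union bound over a $1/n$-net of $S$, and use (5.4) between the net points. Lemma 1 then shows that (5.4) and
$$\sup_\theta|r_f(\psi_\theta-\tilde\psi_\theta)|\lesssim\rho_n\sqrt{D_n}+n^{-1/2}=o(1) \tag{5.5}$$
hold whp.

Next let $(a,g)$ and $(a',g')$ be new independent units from $N(0,1)\times Q_H$. With expectations taken over these only, define
$$T=E\exp\Bigl\{\ell\Bigl(f+\frac{ag+a'g'}{\sqrt N}\Bigr)-\ell(f)\Bigr\},$$
$$T_j=E\exp\Bigl\{aa_j-\frac{a^2}2+\ell\Bigl(f+\frac{a(g-g_j)}{\sqrt N}\Bigr)-\ell(f)\Bigr\}.$$
Given $K=k$ and $Y$, the posterior mean of $T$ is $Z_{k+2}/Z_k$. The substitution $a_j\mapsto a_j-a$ shows that the posterior mean of $T_j$ is $Z_{k+1}/Z_k$. By (3.4) and Markov's inequality, whp
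$$T+\sum_{j\le K}T_j\le n^6. \tag{5.6}$$

The rest of this step is deterministic on (5.2) and (5.4)–(5.6). We use the inequality
$$\log\int e^U\,d\lambda\ge\int U\,d\lambda'-\mathrm{KL}(\lambda'\,\|\,\lambda), \tag{5.7}$$
valid for probability measures $\lambda,\lambda'$.

Fix $\theta\in S$, $t\in\mathbb R$ and $m$ with $R_m\le n$. Apply (5.7) to $T$, with $\lambda'$ the law of the independent variables
$$g\sim\nu_{\theta,R_m},\quad g'\sim\nu_{\theta,R_{m+1}},\quad a\sim N(t\tau/R_m,n^{-4}),\quad a'\sim N(-t\tau/R_{m+1},n^{-4}).$$
By (3.1), the divergence is at most $5\Lambda R_m^2+t^2\tau^2/R_m^2+4\log n$. Under $\lambda'$, the function $\varphi=(ag+a'g')/\tau$ has mean $t(\bar g_{\theta,R_m}-\bar g_{\theta,R_{m+1}})$, and $E\|\varphi\|_n^2\le4t^2\eta_m^2+1$. Thus (2.1) and (5.6) give
$$t\,r_f(\bar g_{\theta,R_m}-\bar g_{\theta,R_{m+1}})\lesssim t^2(\eta_m^2+\tau^2/R_m^2)+R_m^2+\log n .$$
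Optimizing over $t$ yields
$$|r_f(\bar g_{\theta,R_m}-\bar g_{\theta,R_{m+1}})|\lesssim(R_m^{-\gamma}+\tau)\bigl(1+\sqrt{\log n}/R_m\bigr).$$
Sum over the $O(\log n)$ values of $m$ with $R_m\le n$, and bound the remainder by (5.4). This gives
$$|r_f(\tilde\psi_\theta-\bar g_{\theta,R_0})|\lesssim R_0^{-\gamma}+\eta_0\sqrt{\log n}+\tau\log n+n^{-1/2}=o(1). \tag{5.8}$$

Finally apply (5.7) to $T_j$ with $j=J_{\pi(\theta)}$, taking $g\sim\nu_{\theta,R_0}$ and $a\sim N(t\tau/R_0,n^{-4})$. Here $\|g-g_j\|_n/R_0\le(2+\Lambda)\eta_0$ and $|a_j|\le3\log n$. The same calculation gives
$$t\,r_f(\bar g_{\theta,R_0}-\varphi_{\pi(\theta)})\lesssim t^2(\eta_0^2+\tau^2)+|t|\tau\log n+\log n .$$
Therefore $|r_f(\bar g_{\theta,R_0}-\varphi_{\pi(\theta)})|\lesssim\eta_0\sqrt{\log n}+\tau\log n=o(1)$. Together with (5.5) and (5.8), this proves (5.3).

**Step 3: translation of the Gaussian coefficients.** Let $\psi=\int\psi_\theta\,d\mu\in\mathcal B$, and put
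$$\mu_\vartheta=\mu(\pi^{-1}\{\vartheta\}),\qquad\varphi=\sum_{\vartheta\in S_n}\mu_\vartheta\varphi_\vartheta .$$
On $F$ we have $\|\varphi-\psi\|_n\lesssim\eta_0+\rho_n=o(1)$. By (5.3), it suffices to find the limiting posterior law of $r_f(\varphi)$.

We may assume that $\zeta_n\ge n^{-1/4}$. Let $G^-$ be the event defined by (5.2) and (3.5). Let $G$ be the same event with $4\log n$ and $2\zeta_n$ in place of $3\log n$ and $\zeta_n$.

Fix $t\in\mathbb R$. Taylor's formula gives
$$\ell(f+t\varphi/\sqrt n)-\ell(f)=t\,r_f(\varphi)-t^2\int_0^1(1-u)\bigl\langle\Psi'(f+ut\varphi/\sqrt n),\varphi^2\bigr\rangle_n\,du .$$
On $G$, first replace $\varphi^2$ by the bounded function $\psi^2$, and then replace the argument of $\Psi'$ by $f_0$. Each replacement costs $o(1)$. So the right side equals $t\,r_f(\varphi)-t^2v_\psi/2+o(1)$.

For fixed $H$, $K$, $(g_j)$ and $(J_\vartheta)$, the map $f\mapsto f+t\varphi/\sqrt n$ is the translation of $(a_j)$ by
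$$s=\frac{t\tau}{R_0}\sum_{\vartheta}\mu_\vartheta e_{J_\vartheta},$$
where the $e_j$ are coordinate vectors. The conditional prior density of $(a_j)$ is proportional to the standard normal density times the selection probabilities from (5.1). On $G$, the translation changes its logarithm by at most a multiple of $\tau(\log n+|S_n|)=o(1)$.

Let $G_t$ be the image of $G$ under the translation. A change of variables gives
$$E\bigl[e^{t\,r_f(\varphi)-t^2v_\psi/2}1_G\mid Y\bigr]=e^{o(1)}\,\Pi(G_t\mid Y).$$
For large $n$, both $G$ and $G_t$ contain $G^-$, which holds whp. Hence the Laplace transform of $r_f(\varphi)$ under the posterior conditioned on $G$ is $e^{t^2v_\psi/2}(1+o_{P_0}(1))$.

The error terms are uniform in $\psi\in\mathcal B$, and $v_\psi$ is bounded. The continuity theorem for Laplace transforms, applied along subsequences, completes the proof. ∎

### 5.2. Proof of Theorem 2: random width

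In case 1, the prior mean of $\|f\|_n^2$ is bounded, so Jensen's inequality gives (3.2) with $D_n=Cn$. In case 2 and in the logistic case, Lemma 3 gives (3.2) with $D_n=C(N+\sqrt n\log n)$.

In all cases $M/D_n\to\infty$. Lemmas 1 and 2 then give (3.3) with $\rho_n^2D_n\to0$. Lemma 1 and the Poisson tail bound show that $K\le n^2$ whp.

If $p_k$ are the Poisson probabilities, then $p_kN^jk!/(k+j)!=p_{k+j}$. Hence, for every $Y$,
$$E[\beta_K\mid Y]\le\sum_{j=1}^2\frac{\sum_kp_{k+j}Z_{k+j}}{\sum_kp_kZ_k}\le2 ,$$
and (3.4) follows. In the logistic case, (3.5) follows from Lemma 5 and the identity $\Psi'=\Psi(1-\Psi)$. Theorem 1 applies. ∎

### 5.3. Proof of Theorem 3: deterministic width

Lemma 3 gives (3.2) with $D_n=o(N)$ in part 1 and with $D_n=CN$ in part 2. In both parts $M/D_n\to\infty$, so (3.3) and (3.5) follow as in Section 5.2. It remains to verify (3.4).

Call a unit *dead* if it vanishes on the ball. By Lemma 2, given a good body, each unit is dead with prior probability at least a constant $p>0$.

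*Part 1.* Let $j\in\{1,2\}$ and consider the prior with $N+j$ units, which satisfies (3.2) with the same $D_n$. The prior probability that fewer than $pN/2$ units are dead is at most $e^{-cN}$. By Lemma 1, at least $pN/2$ units are dead whp.

By exchangeability, the posterior probability that the last $j$ units are dead is therefore bounded below by a positive constant, with $P_0$-probability tending to one. This posterior probability is at most $Z_N/Z_{N+j}$. Thus $\beta_N=O_{P_0}(1)$.

*Part 2.* Write $Z_{k,s}$ for the marginal likelihood ratio with $k$ units and scale $s^{-1/2}$ in (2.2). We consider the $O(N)$ pairs with $N\le s\le k\le2N+2$ and $k-s\le2$.

By Lemmas 1–3, Markov's inequality and a union bound, the following hold for all these pairs with $P_0$-probability tending to one:

- $e^{-CN}\le Z_{k,s}\le e^{N}$;
- the posterior probability that $H$ is good and $\sum_ja_j^2\le C'N$ is at least $1/2$.

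On this event, adding a dead unit shows that $Z_{k+1,k}\ge(p/2)Z_{k,k}$. Changing $s$ to $s+1$ multiplies the prior density of the coefficients $(a_j/\sqrt s)_{j\ge1}$ by at least $\exp(-\sum_j a_j^2/(2s))$. Hence also $Z_{k,s+1}\ge cZ_{k,s}$.

It follows that the increments $\Delta_k=\log(Z_{k+1,k+1}/Z_{k,k})$ are bounded below by a constant, and their sum is $O(N)$. At most $O(N/\sqrt{\log n})$ of them can exceed $\sqrt{\log n}$. If neither $\Delta_k$ nor $\Delta_{k+1}$ does so, then for large $n$
$$\max_{j=1,2}Z_{k+j,k}/Z_{k,k}\le Ce^{2\sqrt{\log n}}\le n^{\delta/2}. \tag{5.9}$$

By Fubini's theorem, the average over $k\in\{N,\dots,2N\}$ of the probability that (5.9) fails is some $q_n\to0$. Let $\mathcal N_n$ consist of those $k$ for which this probability is at most $\sqrt{q_n}$. Then $|\mathcal N_n|/N\to1$, and Theorem 1 applies along $\mathcal N_n$ with $\delta/2$ in place of $\delta$. ∎

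### 5.4. Proof of Proposition 1: narrow and infinitely wide networks

Suppose that $f$ has a centred Gaussian prior with covariance matrix $\Sigma$, and let $A=I+\Sigma$. Then the posterior law of $\sqrt n(\chi_\psi(f)-\hat\chi_\psi)$ is normal, with mean $-\psi^TA^{-1}Y/\sqrt n$ and variance at most $\|\psi\|_n^2$. In case 1 this holds conditionally on the units. Since $\sqrt n(\hat\chi_\psi-\chi_\psi(f_0))=O_{P_0}(1)$, it suffices to show that $f_0^TA^{-1}Y/\sqrt n\to\infty$, uniformly over the possible matrices $A$.

Split the cube into $k=o(n)$ equal subcubes, and let $s=(d+3)/2$. Let $b_1,\dots,b_k$ be rescaled copies of a smooth bump, one in each subcube, of height $k^{-s/d}$. For $u_\alpha=\sum_l\alpha_lb_l$,
$$|b_l|^2\asymp nk^{-2-3/d},\qquad\|u_\alpha\|_{W^{s,2}}^2\lesssim|\alpha|^2/k. \tag{5.10}$$
The second bound follows by interpolation between Sobolev norms of integer order.

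*Case 1.* Half-spaces cut the design in at most $n^C$ ways. Hence the span of $1,g_1,\dots,g_N$ always lies in a member $V$ of a fixed family of $n^{CN}$ subspaces, each of dimension at most $CN$.

For independent random signs $\alpha_l$, Hoeffding's inequality and nets of the unit spheres of these subspaces give, with positive probability,
$$\max_V|P_Vu_\alpha|^2\lesssim N\log n\,\max_l|b_l|^2,$$
where $P_V$ is the orthogonal projection. If $k$ is a large multiple of $N\log n$, the maximum on the left is at most $|u_\alpha|^2/2$. Fix such signs and let $f_0=cu_\alpha$, which lies in $\mathcal B$ by Lemma 4. For all configurations of the units,
$$q:=f_0^TA^{-1}f_0\ge|f_0-P_Vf_0|^2\gtrsim n(N\log n)^{-1-3/d}\gg\sqrt n\gg N\log n .$$
The vector $A^{-1}f_0$ lies in $V+\mathbb Rf_0$ and has squared length at most $q$. A union bound therefore gives $|f_0^TA^{-1}(Y-f_0)|\lesssim\sqrt{qN\log n}$ for all $A$, with probability tending to one. This is $o(q)$, as required.

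*Case 2.* Now $\Sigma=11^T+(d+1)\int\psi_\theta\psi_\theta^T\,d\theta$, where $d\theta$ is the uniform law on $S$. If $u=\int\psi_\theta\varrho(\theta)\,d\theta$, then the Cauchy–Schwarz inequality gives $|u|^4\le\|\varrho\|_{L^2}^2\,u^T\Sigma u$. By Lemma 4 and (5.10),
$$u_\alpha^T\Sigma u_\alpha\gtrsim nk^{-1-3/d}|u_\alpha|^2\quad\text{for all }\alpha .$$
With $k\asymp n^{d/(d+3)}$, the matrix $\Sigma$ thus has $k$ eigenvalues bounded away from zero. Since $1^TA^{-1}1\le1$,
$$(d+1)\int\psi_\theta^TA^{-1}\psi_\theta\,d\theta\ge\operatorname{tr}(A^{-1}\Sigma)-1\gtrsim n^{d/(d+3)}\gg\sqrt n .$$
Take $f_0=\psi_\theta$ for a $\theta$ that maximizes the integrand. The noise term $f_0^TA^{-1}(Y-f_0)$ is $O_{P_0}(\sqrt n)$, which finishes the proof. ∎

## 6. Technical results

The first lemma is a version of the remaining-mass argument [9, Chapter 8], for events that may also depend on the data. Let $P_\Pi$ be the joint law under which the parameter is drawn from $\Pi$ and $Y\sim P_f$. Let $Z=\int e^{\ell(f)-\ell(f_0)}d\Pi$.

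**Lemma 1.** *If (3.2) holds, then $P_0(Z<e^{-2D_n})\le e^{-D_n/4}$. Moreover, for every event $E$ determined by the parameter and $Y$,*
$$E_0\,\Pi(E\mid Y)\le e^{-D_n/4}+e^{2D_n}P_\Pi(E).$$

*Proof.* Let $d\Pi'\propto e^{-|f-f_0|^2/2}d\Pi$ and $u=\int(f-f_0)\,d\Pi'$. Since $\mathrm{KL}(\Pi'\|\Pi)\ge0$, we have $|u|^2\le\int|f-f_0|^2d\Pi'\le2D_n$. By (2.1) and Jensen's inequality,
$$\log Z\ge-D_n+u^T(Y-\Psi(f_0)).$$
The sub-Gaussian bound in (2.1) gives the first claim. On $\{Z\ge e^{-2D_n}\}$, the second follows from Bayes's formula and Fubini's theorem. ∎

**Lemma 2.** *Under the network prior, outside an event of probability $Ce^{-cM}$, the body is* good *in the following sense:*

1. *$H$ is bounded and Lipschitz on the ball, with constants $C$;*
2. *$H$ is regular, with $\gamma=2/(d+1)$ and $\rho_n=CM^{-1/2}$;*
3. *a unit drawn from $Q_H$ vanishes on the ball with probability at least a constant $p>0$.*

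*Proof.* Each $W^l$ has operator norm at most $4\sqrt M$, outside an event of probability $e^{-cM}$. This gives assertion 1 for every layer.

We next show that linear functions of $x$ survive the lower layers. For $\alpha\in\mathbb R^n$ let $z_\alpha^l=n^{-1}\sum_i\alpha_iH^l(x_i)$. Condition on $H^{l-1}$ with $|H^{l-1}|\le C_0$, and define
$$U_\alpha(w)=\langle\alpha,\sigma(w\cdot H^{l-1})\rangle_n,\qquad\mathcal A=\bigl\{\alpha:|z_\alpha^{l-1}|=1,\ \|\alpha\|_n\le\sqrt M/(20C_0)\bigr\}.$$
Since $\sigma(t)-\sigma(-t)=t$, the difference $U_\alpha(w)-U_\alpha(-w)=w\cdot z_\alpha^{l-1}$ is standard normal for $\alpha\in\mathcal A$. By symmetry,
$$E\bigl(|U_\alpha(w)|\wedge1\bigr)\ge\tfrac12E\bigl(|N(0,1)|\wedge1\bigr)\ge0.3 .$$

Consider the supremum over $\mathcal A$ of this mean minus the corresponding average over the $M$ rows $w$ of $W^l$. By symmetrization, contraction and the Cauchy–Schwarz inequality, its expectation is at most $2C_0M^{-1/2}\sup_{\mathcal A}\|\alpha\|_n\le0.1$. By the bounded differences inequality, it is at most $0.2$ outside an event of probability $e^{-M/50}$. In that case $|z_\alpha^l|\ge0.1$ on $\mathcal A$. By homogeneity,
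$$|z_\alpha^{l-1}|\le10|z_\alpha^l|+20C_0M^{-1/2}\|\alpha\|_n\quad\text{for all }\alpha .$$

Iterating over the layers, we obtain for each $\theta\in S$ and all $\alpha$,
$$\langle\alpha,\theta\cdot H^0\rangle_n\le C|z_\alpha^{L-1}|+CM^{-1/2}\|\alpha\|_n .$$
The right side is the support function of the compact convex set $\{w\cdot H+e:|w|\le C,\ \|e\|_n\le CM^{-1/2}\}$. So $\theta\cdot H^0$ belongs to this set.

Apply this to the coordinate vectors, choosing the admissible $w$ of least norm, and extend linearly. We obtain a linear map $\theta\mapsto w_\theta$ of bounded norm with $\|w_\theta\cdot H-\theta\cdot H^0\|_n\lesssim M^{-1/2}$ on $S$. For $L=1$ simply take $w_\theta=\theta$. The functions $\tilde\psi_\theta=\sigma(w_\theta\cdot H)$ have the first two properties in Definition 2.

To prove (3.1), let $0<s\le1$. By assertion 1 there is a subspace $V$ of dimension $k\lesssim s^{-d}$, spanned by the values of $H$ on a net, such that every $H(x)$ is within $s/4$ of $V$. For standard normal $w$, Markov's inequality gives $\|(w-P_Vw)\cdot H\|_n\le s/2$ with probability at least $3/4$. Independently, $\|P_Vw\cdot H\|_n\le s/2$ with probability at least $(cs/\sqrt k)^k$. Hence
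$$\Pr(\|w\cdot H\|_n\le s)\ge\exp(-Cs^{-d-1}).$$
Translating a symmetric set by $Rw_\theta$ multiplies its Gaussian measure by at least $e^{-R^2|w_\theta|^2/2}$. Taking $s=R^{-\gamma}$, we obtain
$$\Pr\bigl(\|w\cdot H-Rw_\theta\cdot H\|_n\le R^{-\gamma}\bigr)\ge e^{-CR^2}.$$
Since $\sigma$ is 1-Lipschitz and positively homogeneous, (3.1) follows.

For assertion 3, write $w\cdot H=b+\xi$, where $b$ is the first coordinate of $w$. By assertion 1 and Dudley's entropy bound, $\sup_x|\xi(x)|\le C$ with probability at least $1/2$. Independently, $b\le-C$ with positive probability. ∎

**Lemma 3.** *Consider the network prior, with $f_0\in C\mathcal B$ and $M\ge\sqrt n$. If $K\sim\mathrm{Poisson}(N)$, then (3.2) holds with $D_n\lesssim N+\sqrt n\log n$. If $K$ is deterministic and $n^{1/2+\delta}\le N\le K\le3N$, then it holds with*
$$D_n\lesssim\sqrt n\log n+Nn^{-1/4}+\min\bigl(N,\ n^{d/(d+2)}\log n\bigr).$$

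*Proof.* We may condition on a good body. Given the units, let $\Sigma=11^T+N^{-1}\sum_jg_jg_j^T$, and write $f_a$ for the function (2.2). Integrating out $a$ gives
$$-2\log E\,e^{-|f_a-f_0|^2/2}=\log\det(I+\Sigma)+\min_a\bigl(|f_a-f_0|^2+|a|^2\bigr). \tag{6.1}$$

We first construct units for which the minimum is small. Write $f_0=E[\omega\psi_\theta]$ for a random pair $(\omega,\theta)$ with $|\omega|\le C$. Choose $m$ with $2^m\asymp n^{1/4}$, and let $k_l=\lceil\sqrt n\,2^{-l(2+\gamma)}\rceil$ for $0\le l\le m$.

At level $l$, make $k_l$ independent draws of $(\omega,\theta)$. For each, draw $g\sim\nu_{\theta,2^l}$ and, if $l\ge1$, an independent $g'\sim\nu_{\theta,2^{l-1}}$. At level $0$ no second unit is drawn, and we put $g'=0$. Let
$$f_*=\sum_{l=0}^m\frac1{k_l}\sum_{\text{draws at level }l}\omega\,(2^{-l}g-2^{1-l}g').$$
The mean of $f_*$ telescopes to $E[\omega\bar g_{\theta,2^m}]$. Therefore
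$$E\|f_*-f_0\|_n^2\lesssim\rho_n^2+2^{-2m(1+\gamma)}+\sum_l2^{-2l(1+\gamma)}/k_l\lesssim n^{-1/2}.$$

This construction uses $k_*\lesssim\sqrt n$ units, each with $\|g\|_n\lesssim n^{1/4}$. As $\gamma\le1$, the output weights of $f_*$ satisfy $|a|^2\lesssim N\sum_l4^{-l}/k_l\lesssim Nn^{-1/4}$. By (3.1), the density of the units with respect to $Q_H^{\otimes k_*}$ is at most $\exp(2\Lambda\sum_lk_l4^l)\le e^{C\sqrt n}$.

By Markov's inequality, there is thus an event for the first $k_*$ units, of prior probability at least $e^{-C\sqrt n}/2$, on which these norm bounds hold and the minimum in (6.1) is $O(\sqrt n+Nn^{-1/4})$.

If no other unit is nonzero, then $\log\det(I+\Sigma)\lesssim\sqrt n\log n$. For a Poisson width, $K=k_*$ has probability at least $\exp(-N-k_*\log k_*)$. For a deterministic width, all other units vanish with probability at least $p^K$. This proves the first claim, and the second with $N$ in place of the minimum.

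For the other term in the minimum, leave the remaining units free. Partition the ball into $k\asymp n^{d/(d+2)}$ cells of diameter $O(k^{-1/d})$. Let $V$ be spanned by their indicators and the first $k_*$ units. By assertion 1 of Lemma 2 and Markov's inequality, with probability at least $1/2$,
$$\operatorname{tr}\Sigma\le n^C,\qquad\operatorname{tr}\bigl((I-P_V)\Sigma\bigr)\lesssim nk^{-2/d}.$$
The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Hence $\log\det(I+\Sigma)\lesssim(k+k_*)\log n+nk^{-2/d}$, as required. ∎

The following embedding is known (see [1, 19] for closely related statements). We include the short proof.

**Lemma 4.** *Let $s=(d+3)/2$ and let $u$ be smooth with compact support. On the unit ball, $u=\int_S\psi_\theta\varrho(\theta)\,d\theta$ with $\|\varrho\|_{L^2}\lesssim\|u\|_{W^{s,2}}$. By density, this extends to all $u\in W^{s,2}(\mathbb R^d)$.*

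*Proof.* Fourier inversion in polar coordinates gives $u(x)=\int u_e(e\cdot x)\,de$, the integral being over unit vectors $e\in\mathbb R^d$, where
$$u_e(t)=c\int_{\mathbb R}\hat u(re)|r|^{d-1}\exp(irt)\,dr.$$
By Plancherel's theorem, $\int\|u_e\|_{W^{2,2}}^2\,de\lesssim\|u\|_{W^{s,2}}^2$.

Multiply $u_e$ by a smooth cutoff that equals one on $[-1,1]$ and is supported in $[-2,2]$, and call the product $\tilde u_e$. Then $\tilde u_e(t)=\int_{-2}^2\tilde u_e''(b)\sigma(t-b)\,db$. Finally substitute $\theta=(-b,e)/\sqrt{1+b^2}$, whose Jacobian is bounded above and below. ∎

## 7. Contraction rates

**Lemma 5.** *Let $L=1$, and let $K=N$ or $K\sim\mathrm{Poisson}(N)$. Suppose that (3.2) holds with $N\le D_n\lesssim n$. Then there is a class $\mathcal F_n$, having a uniform $n^{-2}$-net of log-cardinality $O(D_n\log n)$, such that whp*
$$f\in\mathcal F_n\quad\text{and}\quad\|\Psi(f)-\Psi(f_0)\|_n^2\lesssim D_n\log n/n .$$

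*Proof.* Let $\mathcal F_n$ consist of the networks with $K\le CD_n$ and all weights bounded by $n$. Discretizing the weights gives the net. For large $C$, Lemma 1 shows that $f\in\mathcal F_n$ whp.

Put $\varphi=\Psi(f)-\Psi(f_0)$. By (2.1) and Lemma 1, $|\varphi^T(Y-\Psi(f))|\le\sqrt{8D_n}\,|\varphi|$ whp. By (2.1) and a union bound over the net, with $P_0$-probability tending to one,
$$|\varphi^T(Y-\Psi(f_0))|\lesssim(|\varphi|+1)\sqrt{D_n\log n}\quad\text{for all }f\in\mathcal F_n .$$
The two inner products differ by $|\varphi|^2$, which gives the claim. ∎

*Proof of Corollary 1.* We use the following approximation theorem [1, 24]. For every $f_0\in\mathcal B$ and $k\ge1$ there are $\theta_j\in S$ and $c_j\in\mathbb R$ with $\sum_{j\le k}|c_j|\lesssim1$ and
$$\sup_{|x|\le1}\Bigl|f_0(x)-\sum_{j\le k}c_j\psi_{\theta_j}(x)\Bigr|\lesssim k^{-\frac12-\frac3{2d}} .$$

Take $k=\lceil n^{d/(2d+3)}\rceil$. Consider the event that $K=k$ and that $a_0$, $a_j$ and $w_j$ are within $n^{-3}$ of $0$, $\sqrt Nc_j$ and $\theta_j$. It has prior probability at least $e^{-C(N+k\log n)}$, and on it $n\|f-f_0\|_n^2\lesssim k$. So (3.2) holds with $D_n=C(N+k\log n)$, and Lemma 5 gives the rate $\varepsilon_n$.

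Now consider logistic regression with a random design. The function $\varphi=\Psi(f)-\Psi(f_0)$ is bounded. Apply Bernstein's inequality over the net of Lemma 5. With probability tending to one, uniformly over $f\in\mathcal F_n$,
$$\|\varphi\|_{L^2(P)}\lesssim\|\varphi\|_n+\varepsilon_n,\qquad\Bigl|\langle\varphi,\psi\rangle_n-\int\varphi\psi\,dP\Bigr|\lesssim\varepsilon_n\bigl(\|\varphi\|_{L^2(P)}+\varepsilon_n\bigr).$$
Since $\sqrt n\,\varepsilon_n^2\to0$, it follows that whp
$$\sqrt n\Bigl(\int\Psi(f)\,dP'-\hat\chi\Bigr)=\sqrt n\bigl(\chi_\psi(f)-\hat\chi_\psi\bigr)+o(1).$$
Theorem 2 holds for every sequence of designs, and $v_\psi-\int\Psi'(f_0)\psi^2dP\to0$ in probability. This proves the corollary. ∎

## References

[1] Bach, F. (2017). Breaking the curse of dimensionality with convex neural networks. *J. Mach. Learn. Res.* 18.

[2] Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. *IEEE Trans. Inform. Theory* 39, 930–945.

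[3] Castillo, I. (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152, 53–99.

[4] Castillo, I. and Egels, P. (2025). Posterior and variational inference for deep neural networks with heavy-tailed weights. *J. Mach. Learn. Res.* 26.

[5] Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43, 2353–2383.

[6] Franssen, S., Nguyen, J. and van der Vaart, A. (2024). The Bernstein–von Mises theorem for semiparametric mixtures. arXiv:2412.00219.

[7] Franssen, S. and Szabó, B. (2022). Uncertainty quantification for nonparametric regression using empirical Bayesian neural networks. Preprint.

[8] Garsia, A. M., Rodemich, E. and Rumsey, H. (1970). A real variable lemma and the continuity of paths of some Gaussian processes. *Indiana Univ. Math. J.* 20, 565–578.

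[9] Ghosal, S. and van der Vaart, A. (2017). *Fundamentals of Nonparametric Bayesian Inference.* Cambridge Univ. Press.

[10] Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Oper. Res.* 56, 607–617.

[11] Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* 2015, 12991–13008.

[12] Kong, I. and Kim, Y. (2025). Posterior concentrations of fully-connected Bayesian neural networks with general priors on the weights. *J. Mach. Learn. Res.* 26.

[13] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[14] Lee, H. K. H. (2000). Consistency of posterior distributions for neural networks. *Neural Networks* 13, 629–642.

[15] MacKay, D. J. C. (1992). A practical Bayesian framework for backpropagation networks. *Neural Comput.* 4, 448–472.

[16] Melnychuk, V., Javurek, E. and Feuerriegel, S. (2026). Debiased prior-data fitted networks for amortized Bayesian semi-parametric inference. arXiv:2610.28314.

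[17] Müller, P. and Ríos Insua, D. (1998). Issues in Bayesian analysis of neural network models. *Neural Comput.* 10, 749–770.

[18] Neal, R. M. (1996). *Bayesian Learning for Neural Networks.* Springer.

[19] Parhi, R. and Nowak, R. D. (2023). Near-minimax optimal estimation with shallow ReLU neural networks. *IEEE Trans. Inform. Theory* 69, 1125–1140.

[20] Polson, N. G. and Ročková, V. (2018). Posterior concentration for sparse deep learning. *Adv. Neural Inf. Process. Syst.* 31.

[21] Ray, K. and van der Vaart, A. (2020). Semiparametric Bayesian causal inference. *Ann. Statist.* 48, 2999–3020.

[22] Rivoirard, V. and Rousseau, J. (2012). Bernstein–von Mises theorem for linear functionals of the density. *Ann. Statist.* 40, 1489–1523.

[23] Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

[24] Siegel, J. W. (2025). Optimal approximation of zonoids and uniform approximation by shallow neural networks. *Constr. Approx.*

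[25] Wang, Y. and Ročková, V. (2020). Uncertainty quantification for sparse deep learning. *Proc. AISTATS*, PMLR 108.

[26] Watanabe, S. (2009). *Algebraic Geometry and Statistical Learning Theory.* Cambridge Univ. Press.

[27] Yan, H., Zhu, J., Shi, C. and Wang, T. (2026). Can pretrained Transformers deliver semiparametrically efficient inference? arXiv:2611.27666.

[28] Yiu, A., Fong, E., Holmes, C. and Rousseau, J. (2023). Semiparametric posterior corrections. arXiv:2306.06059.
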